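\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\head}[1]{\smallskip\noindent{\bf\boldmath #1 }\nopagebreak[4]}
\newcommand{\qed}{\nopagebreak[4]\hfill\rule{2mm}{2.5mm}\bigskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf Postcritical sets and the implicit function theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeMarco, Koch and McMullen showed that any self-map of a finite subset of
$\PP^1(\C)$ with at least three points is, after a small motion of the points,
the restriction of a rigid rational map to its postcritical set.
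We give a short proof, with prescribed multiplicities, that uses Chebyshev
polynomials and the implicit function theorem in place of Teichm\"uller theory.
We also verify rigidity directly. As a result this theorem, and their theorem
on algebraic postcritical sets, have entirely elementary proofs.
\end{abstract}

\tableofcontents

\section{Introduction}

For a rational map $f$ of the sphere $\PP^1=\PP^1(\C)$, write $V(f)$ for its
set of critical values and $\mult(f,z)$ for its local degree at $z$.
When $\deg(f)\ge 2$, the forward orbits of the critical values make up the
{\em postcritical set}
\[
	P(f)=V(f)\cup f(V(f))\cup f^2(V(f))\cup\cdots .
\]
A map with $P(f)$ finite is called {\em rigid} if every rational map
$\tilde f$ that is sufficiently close to $f$ and satisfies
$|P(\tilde f)|=|P(f)|$ is M\"obius conjugate to $f$.

This paper concerns two theorems of DeMarco, Koch and McMullen \cite{DKM}.
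The first specifies the set $P(f)$ exactly.

\begin{theorem}\label{thm:alg}
Every finite set $X\subset\PP^1(\Qbar)$ with at least two points is the
postcritical set of a rigid rational map.
\end{theorem}

The second specifies $P(f)$ approximately, along with the dynamics and the
multiplicities of $f$ on this set.

\begin{theorem}\label{thm:dyn}
Let $x_1,\ldots,x_k\in\PP^1$ be distinct points, $k\ge3$. Let $F$ be a self-map
of $\{1,\ldots,k\}$, let $M_1,\ldots,M_k$ be positive integers, and let
$\epsilon>0$. Then there is a rigid rational map $f$ with exactly $k$
postcritical points $t_1,\ldots,t_k$, such that
\[
	d(t_i,x_i)<\epsilon,\qquad f(t_i)=t_{F(i)}
	\qquad\text{and}\qquad \mult(f,t_i)=M_i
\]
for all $i$.
\end{theorem}
Here $d$ is the spherical metric. Letting $\epsilon\to0$ gives
\cite[Thm.~1.3]{DKM}, together with its refinement \cite[Thm.~6.1]{DKM}.

Our main purpose is to give a short proof of Theorem \ref{thm:dyn}.
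The map will be
\[
	f(z)=g_t(T_n(z^m)),
\]
where $T_n$ is a Chebyshev polynomial and $g_t$ is an explicit composition with
critical values $t_1,\ldots,t_k$ (\S\ref{sec:family}).
The required dynamics is expressed by $k$ equations in $t$ that depend
holomorphically on $s=1/n$. At $s=0$ the equations decouple, and the implicit
function theorem solves them for small $s$ (\S\ref{sec:dyn}).

The proof in \cite{DKM} finds $f$ by iterating a contraction of Teichm\"uller
space. To control multiplicities it also solves a Hurwitz problem, using
\cite{EKS}, matings and dessins d'enfants. A second approach to realizing $F$,
due to Bishop, Lazebnik and Urba\'nski \cite{BLU} and building on \cite{BL},
applies to infinite sets as well; it uses equilateral triangulations, the
measurable Riemann mapping theorem and a topological fixed point theorem.
None of these tools is needed here.

Theorem \ref{thm:alg} is proved in \S\ref{sec:alg}. The construction in
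\cite{DKM} is already brief, and we follow it, including a proof of the case of
Belyi's theorem that it requires. The one deep ingredient in that argument is
Thurston's rigidity theorem. In \S\ref{sec:rigid} we remove it from the proofs
of both theorems.

\section{Rational maps with moving critical values}
\label{sec:family}

In this section we construct the family $g_t$, and reduce both theorems to a
system of equations. We use repeatedly the formula
\begin{equation}\label{eq:chain}
	V(g\circ h)=V(g)\cup g(V(h)).
\end{equation}

Fix $x=(x_1,\ldots,x_k)\in\C^k$ with distinct coordinates, $k\ge3$. The
parameter $t$ ranges over a neighborhood $U$ of $x$, which we shrink as needed.

\begin{lemma}\label{lem:family}
For any $N\ge2$ there is a holomorphic family of rational maps $g_t$, $t\in U$,
such that:
\begin{enumerate}
\item $V(g_t)=\{t_1,\ldots,t_k\}$;
\item $g_t$ sends $(-1,1,\infty)$ to $(t_1,t_2,t_3)$; and
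\item for each $i$ and each $1\le e\le N$, there is a holomorphic function
$a:U\to\C-\{\pm1\}$ with $g_t(a(t))=t_i$ and $\mult(g_t,a(t))=e$.
\end{enumerate}
\end{lemma}

\head{Proof.}
The map
\[
	p(z)=\frac{z^3(2-z)}{2z-1}=1-\frac{(z-1)^3(z+1)}{2z-1}
\]
fixes its three critical points $0,1,\infty$, and these have the simple
preimages $2,-1,1/2$. Start with $g_t=L_t\circ p$, where $L_t$ is the M\"obius
map sending $(0,1,\infty)$ to $(t_1,t_2,t_3)$. Call the finite points of
$g_t^{-1}\{t_1,\ldots,t_k\}$ {\em marked}. The following conditions hold now,
and will hold at every stage:
\begin{quote}
$V(g_t)\subset\{t_1,\ldots,t_k\}$; $g_t(\infty)=t_3$; and the marked points are
holomorphic functions of $t$, with constant multiplicities, that never collide.
\end{quote}

To {\em branch} to order $e\ge2$ at a marked point $c$ means to replace $g_t(z)$
by $g_t(z^e+c(t))$. Then $c$ is replaced by $0$, with $e$ times the
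multiplicity. Every other marked point $b$ is replaced by the $e$ solutions of
$z^e=b(t)-c(t)$, each with the same multiplicity as $b$. Since $b-c$ never
vanishes, the conditions above persist.

First branch to order $2$ at $c=0$. There are now at least two simple marked
points over every $t_i$. Next, for each $i$ and each $e=2,\ldots,N$ in turn,
branch to order $e$ at a simple marked point over $t_i$. This creates a point of
multiplicity $e$ over $t_i$. No multiplicity disappears from any fiber, and each
fiber still has two simple marked points, because an unused one is replaced by
$e$ of them. At the end we have (1).

Finally, precompose with the affine map sending $-1$ and $1$ to simple marked
points over $t_1$ and $t_2$. This gives (2), and the remaining marked points
give (3).
\qed

\head{Composition with a Belyi map.}
We will call a nonconstant rational map $h$ a {\em Belyi map} if
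$V(h)\subset\{-1,1,\infty\}$. Let $F$ be a self-map of $\{1,\ldots,k\}$, and
for each $i$ let $a_i(t)$ be a preimage of $t_{F(i)}$ under $g_t$, either a
marked point or the constant $\infty$.

\begin{prop}\label{prop:compose}
Suppose $h$ is a Belyi map and $t\in U$ satisfies
\begin{equation}\label{eq:system}
	h(t_i)=a_i(t),\qquad i=1,\ldots,k.
\end{equation}
Then $f=g_t\circ h$ satisfies $f(t_i)=t_{F(i)}$ and
$P(f)=V(f)=\{t_1,\ldots,t_k\}$.
\end{prop}

\head{Proof.}
We have $f(t_i)=g_t(a_i(t))=t_{F(i)}$. By (\ref{eq:chain}) and Lemma
\ref{lem:family}, $V(f)=\{t_1,\ldots,t_k\}$. Thus $V(f)$ is forward invariant,
so it equals $P(f)$.
\qed

\head{Rigidity.}
The quickest way to see that $f$ is rigid is to appeal, as in \cite{DKM}, to
Thurston's theorem \cite{DH}: a rational map with finite postcritical set is
rigid unless it is a flexible Latt\`es map. A flexible Latt\`es map has local
degree at most $2$ everywhere, while $f$ has a point of local degree at least
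$3$, since $p$ does. We will therefore not mention rigidity again until
\S\ref{sec:rigid}, where it is proved without Thurston's theorem.

\head{Remarks and references.}
The idea of composing a map that has the desired critical values with a Belyi map
comes from \cite{DKM}. Lemma \ref{lem:family} elaborates on the use of
quadratic polynomials in \cite[Lemma 2.2]{DKM}. The system (\ref{eq:system}) is
a local form of the fixed point equation for a correspondence on moduli space,
as studied in \cite{Koch}; the critical values also serve as the unknowns in
\cite{BL} and \cite{BLU}.

\section{Chebyshev polynomials and dynamics on $P(f)$}
\label{sec:dyn}

We now solve (\ref{eq:system}) with $h(z)=T_n(z^m)$. The Chebyshev polynomial
$T_n$ is defined by $T_n(\cos\theta)=\cos n\theta$, and its critical values lie
in $\{-1,1,\infty\}$. When $n$ is even we have $T_n(0)=\pm1$, so $T_n(z^m)$ is a
Belyi map by (\ref{eq:chain}).

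\head{Proof of Theorem \ref{thm:dyn}.}
Since $\epsilon$ is arbitrary, we are free to change coordinates and to move
the points $x_i$ slightly. So assume that $0<|x_i|<1$ and
$\arg(x_i)\in\pi\Q$, and fix $m\ge1$ such that $x_i^m\in(0,1)$ for all $i$.
After a small change in each $|x_i|$, we have
\[
	x_i^m=\cos\theta_i\quad\text{with}\quad\theta_i\in\pi\Q\cap(0,\pi/2).
\]

Lemma \ref{lem:family} provides a family $g_t$ and marked points
$a_i(t)\ne\pm1$ with
\[
	g_t(a_i(t))=t_{F(i)}\quad\text{and}\quad\mult(g_t,a_i(t))=M_i.
\]
The cosine is a covering map over $\C-\{\pm1\}$, so near $x$ we can write
$a_i(t)=\cos\alpha_i(t)$ with $\alpha_i$ holomorphic. Consider the equations
\begin{equation}\label{eq:ift}
	t_i^m=\cos(\theta_i+s\,\alpha_i(t)),\qquad i=1,\ldots,k.
\end{equation}
For $s=0$ they have the solution $t=x$, and there the Jacobian matrix in $t$
is diagonal, with entries $mx_i^{m-1}\ne0$. By the implicit function theorem,
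they have a solution $t(s)$ for all small $s$, and $t(s)\to x$ as $s\to0$.

Take $t=t(1/n)$, where $n$ is a large even integer with $n\theta_i\in2\pi\Z$ for
all $i$. Then $d(t_i,x_i)<\epsilon$, and the Belyi map $h(z)=T_n(z^m)$ satisfies
\[
	h(t_i)=\cos(n\theta_i+\alpha_i(t))=a_i(t).
\]
By Proposition \ref{prop:compose}, $f=g_t\circ h$ has the required postcritical
set and dynamics. Since $a_i(t)\notin V(h)$, we also have
$\mult(f,t_i)=\mult(g_t,a_i(t))=M_i$.
\qed

\head{Polynomials.}
The same proof gives the polynomial version \cite[Thm.~6.2]{DKM}, in which
$k\ge2$, the $x_i$ lie in $\C$, and $f$ is a polynomial with
$P(f)\cap\C=\{t_1,\ldots,t_k\}$. In Lemma \ref{lem:family} take
$p(z)=z^2(3-2z)$, which fixes its critical points $0,1$ and sends the simple
points $3/2,-1/2$ to them, and let $L_t$ be the affine map sending $(0,1)$ to
$(t_1,t_2)$. Then $g_t$ is a polynomial with finite critical values
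$t_1,\ldots,t_k$. In the proof above, use a rescaling to put the $x_i$ in the
unit disk. Since $h$ is a polynomial, so is $f$.

\head{The Hurwitz problem.}
Branching also shows that any $k\ge3$ lists of multiplicities occur within the
critical fibers of a rational map with exactly $k$ critical values, and
likewise for polynomials with $k\ge 2$ finite critical values
\cite[Thm.~5.1]{DKM}. Starting from the map of Lemma \ref{lem:family}, branch to
order $e$ at a simple point over $t_i$ for each entry $e\ge2$ of the $i$th list.
To supply the entries equal to $1$, branch repeatedly to order $3$ at simple
points; each such step increases the number of simple points in every one of
the $k$ fibers.

\section{Algebraic postcritical sets}
\label{sec:alg}

When the $x_i$ are algebraic, one can solve (\ref{eq:system}) with $t=x$, at the
cost of giving up control of $F$. This is the argument of \cite[\S2]{DKM}. It
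rests on the next lemma, whose statement and proof are due to Belyi
\cite{B1}, \cite{B2} (see also \cite{Bor}).

\begin{lemma}\label{lem:belyi}
Every finite set $X\subset\Qbar$ is sent into $\{-1,\infty\}$ by some Belyi map.
\end{lemma}

\head{Proof.}
We first find a nonconstant $r\in\Q[z]$ such that $r(X)$ and the finite critical
values of $r$ are rational. We may assume $X$ is Galois invariant, and use
induction on $|X|$, taking $r(z)=z$ if $X$ is empty. Otherwise, the finite
critical values of $q(z)=\prod_{y\in X}(z-y)\in\Q[z]$ form a Galois invariant set
with fewer points than $X$. If $r_1$ works for this set, then $r=r_1\circ q$
works for $X$.

After postcomposing $r$ with an affine map, these rational numbers lie in
$\{0,1,\ldots,\ell\}$ for some $\ell\ge1$. Set
$e_j=(-1)^{\ell-j}\binom{\ell}{j}$ and
$\beta(z)=\prod_{j=0}^{\ell}(z-j)^{e_j}$. Comparing residues, we find
\[
	\frac{\beta'(z)}{\beta(z)}=\frac{\ell!}{z(z-1)\cdots(z-\ell)},
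\]
so the critical points of $\beta$ lie in $\{0,\ldots,\ell,\infty\}$. Now $\beta$
sends $0,\ldots,\ell$ into $\{0,\infty\}$, and $\beta(\infty)=1$ because
$\sum e_j=0$. By (\ref{eq:chain}), $h=2\,\beta(r(z))^2-1$ is the desired map.
\qed

\head{Proof of Theorem \ref{thm:alg}.}
If $|X|=2$, take a conjugate of $z^2$. It is rigid, since a nearby map with two
postcritical points fixes both its critical points.
Otherwise, choose a coordinate over $\Q$ in which
$X=\{x_1,\ldots,x_k\}\subset\Qbar$. Let $g_t$ and $h$ be given by Lemmas
\ref{lem:family} and \ref{lem:belyi}. Let $a_i$ be the constant
$h(x_i)\in\{-1,\infty\}$, and let $F(i)=1$ or $3$ accordingly. Then $t=x$ solves
(\ref{eq:system}), so $P(g_x\circ h)=X$.
\qed

\section{A direct proof of rigidity}
\label{sec:rigid}

In this section we show, without Thurston's theorem, that the maps constructed
in \S\ref{sec:dyn} and \S\ref{sec:alg} are rigid. We will prove:

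\begin{prop}\label{prop:rigid}
If $h$ is a Belyi map and $t$ is an isolated solution of (\ref{eq:system}),
then $f=g_t\circ h$ is rigid.
\end{prop}

\head{Isolation.}
The hypothesis holds in \S\ref{sec:alg} because the $a_i$ are constant and $h$
has finite fibers. In \S\ref{sec:dyn}, at $t=t(1/n)$ we have
\[
	h'(t_i)=n\,m\,t_i^{m-1}\,
	\frac{\sin\alpha_i(t)}{\sin(\theta_i+\alpha_i(t)/n)} .
\]
This tends to infinity with $n$, since $\cos\alpha_i(x)\ne\pm1$, while the
derivatives of the $a_i$ remain bounded. Thus for large $n$ the Jacobian matrix
of (\ref{eq:system}) at $t$ is invertible, and $t$ is isolated.

\head{Maps with the same critical values.}
We will use the standard fact that a rational map is locally determined by its
critical values, up to a change of coordinate in the domain.

\begin{lemma}\label{lem:local}
Let $f_j$ and $\tilde f_j$ be rational maps converging uniformly to a
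nonconstant map $f$, with $V(f_j)=V(\tilde f_j)$ and $|V(f_j)|=|V(f)|$. Then for
large $j$ we have $\tilde f_j=f_j\circ A_j$, where the $A_j$ are M\"obius maps
tending to the identity.
\end{lemma}

\head{Proof.}
Each critical value of $f$ is a limit of critical values of $f_j$, so the points
of $V(f_j)$ converge bijectively to those of $V(f)$. Fix $z_0\in\PP^1$, and choose
coordinates in the domain and range with $z_0=f(z_0)=0$. If $0\in V(f)$, let
$w_j$ be the point of $V(f_j)$ tending to $0$; otherwise let $w_j=0$.

On a neighborhood of a small closed disk $D$ about $0$, write $f(z)=\phi(z)^e$
with $\phi$ univalent. For large $j$, the function $f_j-w_j$ has $e$ zeros in $D$
and its derivative has $e-1$, counted with multiplicity. Every zero of the
derivative is a zero of $f_j-w_j$, as $f_j$ has no other critical value in
$f_j(D)$. Hence $f_j-w_j$ has a single zero, of order $e$. The same holds for
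$\tilde f_j$, so we can write
\[
	f_j(z)=w_j+\phi_j(z)^e,\qquad \tilde f_j(z)=w_j+\tilde\phi_j(z)^e,
\]
with the roots chosen so that $\phi_j,\tilde\phi_j\to\phi$. On a smaller disk,
$A_j=\phi_j^{-1}\circ\tilde\phi_j$ satisfies $\tilde f_j=f_j\circ A_j$ and tends
uniformly to the identity.

Cover $\PP^1$ by finitely many such round disks. Each nonempty overlap of two
disks is connected, and contains a fixed open set on which $f_j$ is injective
for all large $j$. So for large $j$ the local definitions of $A_j$ agree. They
give a rational map uniformly close to the identity, which therefore has degree
one.
\qed

\head{Proof of Proposition \ref{prop:rigid}.}
In Lemma \ref{lem:family}, the map $L_u^{-1}\circ g_u$ is built from the fibers of
$p$ over the points $L_u^{-1}(u_i)$, so it depends only on these cross-ratios.
Hence for any M\"obius map $A$ we have
\begin{equation}\label{eq:equiv}
	g_{A(u)}=A\circ g_u\quad\text{whenever $u$ and $A(u)$ lie in $U$.}
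\end{equation}

Suppose $f_j\to f$ and $|P(f_j)|=k$. We must show that $f_j$ is conjugate to $f$
for large $j$. Since $V(f_j)$ has a point near each $t_i$, we have
$P(f_j)=V(f_j)=\{u_1,\ldots,u_k\}$, where $u=u(j)\to t$. By continuity,
$f_j(u_i)=u_{F(i)}$.

The maps $g_u\circ h$ also converge to $f$, and have the same critical values as
$f_j$. By Lemma \ref{lem:local}, $f_j=g_u\circ h\circ A_j$ with $A_j\to\id$.
Set $v=A_j(u)$. Then $v\to t$, and (\ref{eq:equiv}) gives
\[
	A_j\circ f_j\circ A_j^{-1}=g_v\circ h .
\]
This map sends $v_i$ to $v_{F(i)}$. Thus $h(v_i)$ is a point of
$g_v^{-1}(v_{F(i)})$ close to $h(t_i)=a_i(t)$. The points of this fiber move
continuously and never collide, so $h(v_i)=a_i(v)$. In other words, $v$ solves
(\ref{eq:system}). Since $t$ is isolated, $v=t$ for large $j$, and then
$A_j\circ f_j\circ A_j^{-1}=f$.
\qed

\head{Remarks and references.}
When the $a_i$ are constant, this argument is an elementary counterpart of
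McMullen's examples, presented in \cite{BEKP}, of compositions whose pullback
map on Teichm\"uller space is constant. Our method does not decide whether an
algebraic set $X$ and a map $F$ can both be realized exactly
\cite[Question 1.2]{DKM}.

\end{document}
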